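\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Damped Schr\"odinger equations]{Attractors for weakly damped
Schr\"odinger equations with critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weakly damped, driven Schr\"odinger equation
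\[
 iu_t+\Delta u+i\alpha(x)u-\beta(x)u=\mu|u|^\sigma u+f(x),\qquad x\in\R^N,
\]
with $f\in L^2$ is shown to have a global attractor for both critical powers.
For $\sigma=4/N$ the attractor exists in $L^2$, with merely bounded
$\alpha\ge\alpha_0>0$ and $\beta$. This holds in the defocusing case and,
below the mass of the ground state, in the focusing case. For the defocusing
power $\sigma=4/(N-2)$ the attractor exists in $H^1$, with Lipschitz
coefficients, and $\alpha$ need only be positive near infinity. In each case
the attractor is compact and has finite fractal dimension in $H^2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behaviour of the equation
\begin{equation}\label{nls}
 iu_t+\Delta u+i\alpha(x)u-\beta(x)u=\mu|u|^\sigma u+f(x),
 \qquad x\in\R^N,\ t\ge0 .
\end{equation}
The unknown $u$ is complex valued. The damping $\alpha$ and the potential
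$\beta$ are real and bounded, $f\in L^2(\R^N)$, and $\mu=1$ (defocusing) or
$\mu=-1$ (focusing). The damping is \emph{weak}: it is of order zero and does
not smooth solutions in finite time.

For constant damping the theory begins with Ghidaglia~\cite{Gh}, who
constructed an attractor in the weak topology for the cubic equation on an
interval. X.~Wang~\cite{Wa} showed that it attracts strongly. Attractors in
the energy space over $\R^N$, and their regularity, were obtained by
Lauren\c cot~\cite{La}, Goubet~\cite{Go} and Akroune~\cite{Ak}. For data in
$L^2$, Goubet and Molinet~\cite{GM} treated the cubic equation on the line, and
Molinet~\cite{Mo} treated it on the circle.

In all these works the power is subcritical for the phase space. The largest
power allowed by scaling in $H^s(\R^N)$ is
\[
 \sigma=\frac4{N-2s}.
\]
It is called \emph{mass-critical} for $s=0$ and \emph{energy-critical} for
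$s=1$. To our knowledge, the existence of an attractor in $H^s(\R^N)$ has been
open for both. We prove it under either of the following sets of assumptions.

\smallskip
\emph{The mass-critical case.} Here $s=0$, $N\ge1$, the functions $\alpha$ and
$\beta$ are bounded and measurable, and $\alpha\ge\alpha_0>0$. If $\mu=1$, the
phase space is $X=L^2$. If $\mu=-1$, it is a closed ball $X\subset L^2$ of radius
$R$ with $|f|_{L^2}/\alpha_0\le R<|Q|_{L^2}$, where $Q$ is the ground state of
$\Delta Q+Q^{1+4/N}=Q$.

\emph{The energy-critical case.} Here $s=1$, $N\ge3$, $\mu=1$, the functions
$\alpha$ and $\beta$ are bounded and Lipschitz, and $\alpha\ge\alpha_0>0$
\emph{outside some ball}. Inside that ball $\alpha$ may have any sign and size.
The phase space is $X=H^1$.

\smallskip
Our main results state that \eqref{nls} generates a global semiflow on $X$
which has a global attractor (Theorem~\ref{main1}), and that this attractor is
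a compact subset of $H^2$ of finite fractal dimension in $H^2$
(Theorem~\ref{main2}). For $\mu=1$ neither the data nor the force need be
small. The results cover, for example, the cubic equation in $L^2(\R^2)$ and
the quintic equation in $L^2(\R)$ and in $H^1(\R^3)$.

In the focusing case the radius $R$ cannot be taken larger than $|Q|_{L^2}$.
Indeed, for $N\le4$, constant $\alpha>0$ and $\beta=f=0$, solutions of slightly
larger mass can blow up, by a result of Darwich~\cite{Da}. In the
energy-critical case our assumptions allow the linear equation to have
exponentially growing solutions (Remark~\ref{gain}). The equation is then
dissipative only because the nonlinearity expels large solutions from the
region where $\alpha<0$. We do not know whether such a region can also be
allowed for $L^2$ data in the mass-critical case.

At a critical power, a bound in $H^s$ does not by itself give a lower bound on
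the existence time or compactness of the nonlinear term. We obtain both from
the space-time bounds for the conservative equation. These deep results are due
to Dodson~\cite{D1,D2,D3,D4} for $s=0$, and to Colliander, Keel, Staffilani,
Takaoka and Tao~\cite{CKSTT}, Ryckman and Visan~\cite{RV} and Visan~\cite{Vi}
for $s=1$. We quote them, and transfer them to \eqref{nls} on short time
intervals as in~\cite{TVZ}. Local smoothing then gives weak continuity of the
flow, an idea taken from~\cite{GM}.

Asymptotic compactness is proved by the energy method of Ball~\cite{Ba}, see
also~\cite{MRW,Wa}. For $s=1$ we first prove compactness in a weaker norm and
then use the energy identity. Prizzi and Rybakowski~\cite{PR} proceed in this
order for critical damped wave equations on unbounded domains. The absorbing
set for $s=1$ comes from a combination of the energy, the mass and a Morawetz
functional. Lafontaine and Shakarov~\cite{LS1,LS2} used energies modified by
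Morawetz terms for unforced equations with nonnegative damping, and
Tao~\cite{Ta} used virial inequalities to bound the trapped part of solutions
of a conservative defocusing equation.

Regularity and finite dimension both follow from one estimate for differences of
solutions, Lemma~\ref{squeeze}. It is of the type used by Chueshov and
Lasiecka~\cite{CL} for second order equations. It is an $L^2$ estimate and needs
only one derivative of the nonlinearity, so it applies in every dimension.

Section~\ref{prel} collects the results that we quote and proves a local
compactness lemma. Section~\ref{flow} establishes dissipativity and global
existence. The attractor is constructed in Section~\ref{exist}, and its
regularity and dimension are studied in Section~\ref{reg}.

\subsection*{Notation}
Function spaces are taken over $\R^N$ unless stated otherwise. We write
$\la a,b\ra=\re\int a\bar b\D x$ and $\la x\ra=(1+|x|^2)^{1/2}$, and $B_R$ is
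the open ball of radius $R$ about the origin. For an interval $I$ we abbreviate
$L^r(I\times\R^N)$ to $L^r_I$.

Throughout, $s\in\{0,1\}$, with $N\ge3$ if $s=1$, and
\[
 \sigma=\frac4{N-2s},\qquad q=\frac{2(N+2)}N,\qquad m=\frac{N+2}2,\qquad
 p=\sigma m,\qquad F(z)=|z|^\sigma z .
\]
Thus $1/q'=1/q+1/m$. Moreover $p=q=\sigma+2$ if $s=0$, and $p=2\sigma+2$ if
$s=1$. For compact $I$ we set
\[
 \cS^s(I)=C(I,H^s)\cap L^q(I,W^{s,q}),\qquad \cN(I)=L^1(I,L^2)+L^{q'}_I .
\]
Constants $C$ and $c>0$ may depend on $N$, $\alpha$, $\beta$ and $f$.

\section{Preliminaries and a local compactness result}\label{prel}

A \emph{global semiflow} on a complete metric space $X$ is a continuous map
$(t,z)\mapsto S(t)z$ from $[0,\infty)\times X$ to $X$ with $S(0)=\mathrm{id}$ and
$S(t+t')=S(t)S(t')$. A \emph{global attractor} is a compact set $\A$ with
$S(t)\A=\A$ for all $t\ge0$ which attracts every bounded set uniformly. Each
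point of $\A$ lies on a \emph{full solution}, that is, a solution defined for all
$t\in\R$, with values in $\A$. The semiflow is \emph{asymptotically compact} if
$(S(t_n)z_n)_n$ has a convergent subsequence whenever $(z_n)_n$ is bounded and
$t_n\to\infty$. We use the following standard criterion, see~\cite{Ha,MRW}.

\begin{proposition}\label{crit}
Let a global semiflow be asymptotically compact. Suppose there is a bounded set
which, for each bounded $D\subset X$, contains $S(t)D$ for all large $t$. Then
the semiflow has a global attractor.
\end{proposition}

The \emph{fractal dimension} of a set in a normed space is
$\limsup_{r\to0}\log n(r)/\log(1/r)$, where $n(r)$ is the least number of sets
of diameter at most $r$ needed to cover it.

Equations of the form $iw_t+\Delta w=G$ are understood through Duhamel's
formula. The Strichartz estimate (see~\cite{Ca}) reads
\begin{equation}\label{str}
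 |w|_{\cS^0(I)}\le C\bigl(|w(t_0)|_{L^2}+|G|_{\cN(I)}\bigr),\qquad t_0\in I .
\end{equation}
For $G\in\cN(I)$ the function $|w(t)|_{L^2}^2$ is absolutely continuous, with
\begin{equation}\label{massid}
 \frac{\mathrm d}{\mathrm dt}|w|_{L^2}^2=2\im\int G\bar w\D x .
\end{equation}
To see this, mollify in $x$ and pass to the limit using $w\in\cS^0(I)$. For
$s=1$, the Sobolev and H\"older inequalities give
\begin{equation}\label{sob}
 |u|_{L^p_I}\le C|\nabla u|_{L^\infty(I,L^2)}^{2/N}\,|\nabla u|_{L^q_I}^{1-2/N}.
\end{equation}
So $\cS^s(I)\subset L^p_I$ for both values of $s$.

As a map of $\R^2$, the function $F$ is of class $C^1$. With
$\kappa=\min(1,\sigma)$ we have
\begin{equation}\label{Fprime}
 |F'(a)|\le C|a|^\sigma,\qquad
 |F'(a)-F'(b)|\le C(|a|+|b|)^{\sigma-\kappa}|a-b|^\kappa .
\end{equation}
We write
\[
 F(a)-F(b)=\Gamma[a,b](a-b),\qquad
 \Gamma[a,b]=\int_0^1F'(b+\lambda(a-b))\D\lambda .
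\]
If $u_1$ and $u_2$ are bounded in $L^p_I$, then $\Gamma[u_1,u_2]$ is bounded in
$L^m_I$.

\begin{lemma}\label{lin}
Let $w\in\cS^0(I)$ solve $iw_t+\Delta w=\Gamma_1w+\Gamma_2w+g$, where the
$\Gamma_j(t,x)$ are real-linear maps of $\C$. If $|I|$, $|\Gamma_1|_{L^\infty_I}$
and $|\Gamma_2|_{L^m_I}$ are at most $\Lambda$, then
\[
 |w|_{\cS^0(I)}\le C(\Lambda)\bigl(|w(t_0)|_{L^2}+|g|_{\cN(I)}\bigr),
 \qquad t_0\in I .
\]
\end{lemma}

\begin{proof}
On a subinterval $J$, H\"older's inequality gives
\[
 |\Gamma_1w+\Gamma_2w|_{\cN(J)}\le
 \bigl(\Lambda|J|+|\Gamma_2|_{L^m_J}\bigr)|w|_{\cS^0(J)} .
\]
Divide $I$ into intervals on which this term can be absorbed in \eqref{str}, and
iterate. The number of intervals is bounded in terms of $\Lambda$.
\end{proof}

\begin{lemma}\label{comp}
Fix a compact interval $I$ and $\Lambda,R>0$. Consider the solutions
$w\in C(I,L^2)$ of $iw_t+\Delta w=G_1+G_2$ for which $|w|_{L^\infty(I,L^2)}$,
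$|G_1|_{L^\infty(I,L^2)}$ and $|G_2|_{L^{q'}_I}$ are at most $\Lambda$. They form
a relatively compact subset of $L^2(I\times B_R)$.
\end{lemma}

\begin{proof}
Free solutions with bounded $L^2$ norm are bounded in $L^2(I,H^{1/2}(B_R))$ by
the local smoothing estimate~\cite{CS}. Their time derivatives are bounded in
$L^\infty(I,H^{-2})$. By the Aubin--Lions lemma they form a relatively compact
set in $L^2(I\times B_R)$.

For general $w$, divide $I$ into intervals $I_k=[t_k,t_{k+1}]$ of length $\tau$
and put $w^\tau(t)=e^{i(t-t_k)\Delta}w(t_k)$ on $I_k$. For fixed $\tau$ the
functions $w^\tau$ form a relatively compact set. By \eqref{str},
\[
 |w(t)-w^\tau(t)|_{L^2}\le\tau\Lambda+C|G_2|_{L^{q'}_{I_k}},\qquad t\in I_k .
\]
Since $q'<2$, we have $\sum_k|G_2|^2_{L^{q'}_{I_k}}\le\Lambda^2$. Hence
$|w-w^\tau|^2_{L^2_I}\le C\Lambda^2(\tau^2|I|+\tau)$. This tends to zero with
$\tau$, uniformly in $w$, so the set is totally bounded.
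\end{proof}

The next two theorems concern the conservative equation
\begin{equation}\label{cons}
 iU_t+\Delta U=\mu F(U).
\end{equation}
The first is proved in \cite{D1,D2,D3,D4} for $s=0$ and in \cite{CKSTT,RV,Vi}
for $s=1$.

\begin{theorem}\label{black}
Let $\rho>0$. Assume that $\mu=1$, or else that $\mu=-1$, $s=0$ and
$\rho<|Q|_{L^2}$. There is a constant $K(\rho)$ such that each datum of $H^s$ norm
at most $\rho$ gives rise to a global solution $U$ of \eqref{cons}, with
$U\in\cS^s(I)$ for all compact $I$ and $|U|_{L^p_\R}\le K(\rho)$.
\end{theorem}

The second is a special case of the stability theorem of Tao and
Visan~\cite{TV}, in the form given in \cite[Theorem~3.8]{KV}.

\begin{theorem}\label{stab}
Let $s=1$ and $\mu=1$. For every $\Lambda$ there is $\eps>0$ with the following
property. Let $v\in\cS^1(J)$ solve $iv_t+\Delta v=F(v)+g$, where
\[
 |\nabla v|_{L^\infty(J,L^2)}\le\Lambda,\qquad |v|_{L^p_J}\le\Lambda,\qquad
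 |\nabla g|_{\cN(J)}\le\eps .
\]
If $U$ solves \eqref{cons} and $U(t_0)=v(t_0)$ for some $t_0\in J$, then
$|U-v|_{L^p_J}\le1$.
\end{theorem}

\section{Damped Schr\"odinger equations}\label{flow}

Let $f\in L^2$ and $\alpha_0>0$. The two cases described in the Introduction are
the following.

\begin{hypothesis}\label{HM}
We have $s=0$, $\alpha,\beta\in L^\infty$ and $\alpha\ge\alpha_0$ a.e. Moreover,
one of the following holds:
\begin{enumerate}
\item $\mu=1$ and $X=L^2$;
\item $\mu=-1$ and $X=\{z\in L^2:|z|_{L^2}\le R\}$, where
 $|f|_{L^2}/\alpha_0\le R<|Q|_{L^2}$.
\end{enumerate}
\end{hypothesis}

\begin{hypothesis}\label{HE}
We have $s=1$, $N\ge3$, $\mu=1$, $X=H^1$ and $\alpha,\beta\in W^{1,\infty}$.
There is $R_0>0$ such that $\alpha(x)\ge\alpha_0$ for $|x|\ge R_0$.
\end{hypothesis}

From now on one of these hypotheses is in force, and $X$ carries the metric of
$H^s$. Under Hypothesis~\ref{HM} we set $R_0=1$. With $V=\beta-i\alpha$,
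equation \eqref{nls} becomes
\begin{equation}\label{eq}
 iu_t+\Delta u=Vu+\mu F(u)+f .
\end{equation}
A \emph{solution} is required to lie in $\cS^s(I)$ for each compact subinterval
$I$ of its interval of definition.

The force need not belong to $H^1$. We therefore introduce
$\psi=(\Delta-1)^{-1}f\in H^2$. For $v=u-\psi$, equation \eqref{eq} is
equivalent to
\begin{equation}\label{eqv}
 iv_t+\Delta v=\mu F(v+\psi)+Vv+(V-1)\psi .
\end{equation}
Multiplication by $V$ is bounded on $H^s$. Also $\psi\in W^{1,q}\cap L^p$, so the
norms of $\psi$ in $L^q(J,W^{1,q})$ and $L^p_J$ tend to zero with $|J|$.

\begin{lemma}\label{local}
For each $u_0\in H^s$ there is a unique maximal solution $u$ on an interval
$[0,T_*)$ with $u(0)=u_0$. On a compact interval $I\subset[0,T_*)$ with left
endpoint $t_0$, the norm $|u|_{\cS^s(I)}$ is bounded in terms of $|I|$,
$|u(t_0)|_{H^s}$ and $|u|_{L^p_I}$. If $T_*<\infty$, then
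$|u|_{L^p_{[0,T_*)}}=\infty$.
\end{lemma}

\begin{proof}
This is the usual critical local theory, see~\cite{Ca}. By \eqref{Fprime} and
H\"older's inequality,
\begin{equation}\label{nonl}
 |F(u)|_{L^{q'}(J,W^{s,q'})}\le C|u|_{L^p_J}^\sigma|u|_{L^q(J,W^{s,q})}.
\end{equation}
Let $v_0=u_0-\psi$ and $J=[0,\tau]$. Consider the set of all $v$ with
\[
 |v|_{L^\infty(J,H^s)}\le|v_0|_{H^s}+1,\qquad |v|_{L^q(J,W^{s,q})}\le2\eta .
\]
It is complete in the metric of $L^\infty(J,L^2)\cap L^q_J$. Choose $\eta$ small.
Then choose $\tau$ small, so that in particular $e^{it\Delta}v_0$ and $\psi$ have
norm at most $\eta$ in $L^q(J,W^{s,q})$. On this set $|v+\psi|_{L^p_J}$ is small
with $\eta$; for $s=1$ this follows from \eqref{sob}. By \eqref{str},
\eqref{Fprime} and \eqref{nonl}, the Duhamel map of \eqref{eqv} is a contraction
of the set into itself, with values in $\cS^s(J)$. Uniqueness follows from
Lemma~\ref{lin}.

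For any solution and any interval $J$ with left endpoint $t_J$, the same
estimates give
\[
 |v|_{\cS^s(J)}\le C|v(t_J)|_{H^s}
 +C\bigl(|u|^\sigma_{L^p_J}+|J|\bigr)\bigl(|v|_{\cS^s(J)}+|\psi|_{\cS^s(J)}\bigr).
\]
The second assertion follows by subdivision. Finally, suppose that $T_*$ and
$|u|_{L^p_{[0,T_*)}}$ are both finite. Then the $\cS^s$ norms stay bounded up to
$T_*$. By \eqref{nonl} and Duhamel's formula, $v(t)$ converges in $H^s$ as
$t\to T_*$. The solution can thus be continued, a contradiction.
\end{proof}

By \eqref{massid}, every solution satisfies
\begin{equation}\label{mass}
 \frac{\mathrm d}{\mathrm dt}|u|^2_{L^2}=-2\int\alpha|u|^2\D x+2\im\int f\bar u\D x .
\end{equation}
Under Hypothesis~\ref{HE} we need two more identities. Put $a(x)=\la x\ra$,
$L=\nabla a\cdot\nabla+\frac12\Delta a$ and $e(u)=|\nabla u|^2+|u|^{\sigma+2}$.
Define
\[
 H(u)=\frac12|\nabla u|^2_{L^2}+\frac1{\sigma+2}\int|u|^{\sigma+2}\D x+\la f,u\ra,
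 \qquad P(u)=\im\int\bar u\,\nabla a\cdot\nabla u\D x .
\]
As in Ozawa's work~\cite{Oz}, the Strichartz norms suffice to justify
differentiation of these functionals.

\begin{lemma}\label{ident}
Assume Hypothesis~\ref{HE}. Along every solution, $H(u)$ and $P(u)$ are locally
absolutely continuous, and
\begin{align}
 H(u)'&=-\int\alpha\,e(u)\D x+\la\nabla u,-iu\nabla V\ra+\la f,-iVu\ra,\label{en}\\
 P(u)'&=\int\Bigl(2D^2a(\nabla u,\nabla\bar u)
   +\frac{\sigma\,\Delta a}{\sigma+2}|u|^{\sigma+2}
   -\frac{\Delta^2a}2|u|^2\Bigr)\D x+2\la Lu,Vu+f\ra .\label{mor}
\end{align}
\end{lemma}

\begin{proof}
We work on a compact interval $I$. Let $J_\eps$ be a mollifier in $x$, and set
$u_\eps=J_\eps u$ and $D_\eps=J_\eps F(u)-F(u_\eps)$. As $\eps\to0$ we have
$u_\eps\to u$ in $\cS^1(I)$ and in $L^p_I$. Since $p=2\sigma+2$, it follows that
$F(u_\eps)\to F(u)$ and $D_\eps\to0$ in $L^2_I$. By \eqref{Fprime}, both
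$J_\eps\nabla F(u)$ and $F'(u_\eps)\nabla u_\eps$ tend to $\nabla F(u)$ in
$L^{q'}_I$. Hence $\nabla D_\eps\to0$ in $L^{q'}_I$.

The function $u_\eps$ is absolutely continuous with values in every $H^k$, and
\[
 \partial_tu_\eps=-i\bigl(A_\eps+D_\eps+J_\eps(Vu)\bigr),\qquad
 A_\eps=-\Delta u_\eps+F(u_\eps)+J_\eps f .
\]
Let $H_\eps$ be $H$ with $f$ replaced by $J_\eps f$. Then
$H_\eps(u_\eps)'=\la A_\eps,\partial_tu_\eps\ra$. Since $\la A_\eps,iA_\eps\ra=0$,
\[
 H_\eps(u_\eps)'=\bigl\la\nabla u_\eps,-i\nabla(D_\eps+J_\eps(Vu))\bigr\ra
 +\bigl\la F(u_\eps)+J_\eps f,-i(D_\eps+J_\eps(Vu))\bigr\ra .
\]
The right side converges in $L^1(I)$ to
$\la\nabla u,-i\nabla(Vu)\ra+\la F(u)+f,-iVu\ra$. As $\re(-iV)=-\alpha$, this
proves \eqref{en}.

Next put $G=F(u)+Vu+f\in L^2_I$. The operator $-iL$ is symmetric and
$P(u)=\la-iLu,u\ra$. Therefore
\begin{align*}
 P(u_\eps)'&=2\la Lu_\eps,-\Delta u_\eps+J_\eps G\ra\\
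 &=\int\Bigl(2D^2a(\nabla u_\eps,\nabla\bar u_\eps)
   -\frac{\Delta^2a}2|u_\eps|^2\Bigr)\D x+2\la Lu_\eps,J_\eps G\ra .
\end{align*}
All derivatives of $a$ of positive order are bounded, so we may let $\eps\to0$.
For a.e.\ $t$ we have $F(u(t))\in L^2$, hence $|u(t)|^{\sigma+2}\in W^{1,1}$.
Integration by parts gives
$2\la Lu,F(u)\ra=\frac\sigma{\sigma+2}\int\Delta a\,|u|^{\sigma+2}\D x$, and
\eqref{mor} follows.
\end{proof}

\begin{proposition}\label{diss}
Solutions starting in $X$ remain in $X$. There are constants $C,\delta>0$ such
that
\[
 |u(t)|_{H^s}^2\le C\bigl(1+|u(0)|_{H^s}^{\sigma+2}\bigr)e^{-\delta t}+C,
 \qquad 0\le t<T_* .
\]
\end{proposition}

\begin{proof}
Under Hypothesis~\ref{HM}, identity \eqref{mass} gives
\[
 |u(t)|_{L^2}\le e^{-\alpha_0t}|u(0)|_{L^2}+(1-e^{-\alpha_0t})|f|_{L^2}/\alpha_0 ,
\]
and both assertions follow.

Assume Hypothesis~\ref{HE}, and write $B=B_{R_0}$ and $e=e(u)$. Since
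$D^2a\ge\la x\ra^{-3}\mathrm{Id}$, Lemma~\ref{ident} yields
\begin{align*}
 H(u)'&\le-\alpha_0\int e\D x+C\int_Be\D x+C(1+|u|_{L^2})|u|_{H^1},\\
 P(u)'&\ge c\int_Be\D x-C(1+|u|_{L^2})|u|_{H^1}.
\end{align*}
Choose $k_1$ so large that the integrals over $B$ contribute a nonpositive amount
to $(H-k_1P)'$. Young's inequality then gives
\begin{equation}\label{d1}
 (H-k_1P)'\le-\frac{\alpha_0}2\int e\D x+C_1\bigl(1+|u|^2_{L^2}\bigr).
\end{equation}
From \eqref{mass} we obtain
\begin{equation}\label{d2}
 (|u|_{L^2}^2)'\le-\alpha_0|u|^2_{L^2}+C_2\int_B|u|^2\D x+C_2 .
\end{equation}

Set $\Phi=H-k_1P+k_2|u|^2_{L^2}$ and $Y=\int e\D x+|u|^2_{L^2}$. Since
$|P(u)|\le|u|_{L^2}|\nabla u|_{L^2}$, we can fix $k_2\ge(C_1+1)/\alpha_0$ so large
that
\[
 cY-C\le\Phi\le CY+C .
\]
The ball $B$ has finite measure and $\sigma>0$, so
\[
 k_2C_2\int_B|u|^2\D x\le\frac{\alpha_0}4\int|u|^{\sigma+2}\D x+C .
\]
Adding $k_2$ times \eqref{d2} to \eqref{d1}, we arrive at
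\[
 \Phi'\le-\frac{\alpha_0}4\int e\D x-|u|_{L^2}^2+C\le-\delta\Phi+C .
\]
Gronwall's lemma and the imbedding $H^1\subset L^{\sigma+2}$ give the result.
\end{proof}

\begin{remark}\label{gain}
The nonlinearity is indispensable in Proposition~\ref{diss}. Let
$\varphi=\exp(-(1-i)\la x\ra)$ and $V=i+\Delta\varphi/\varphi$. Then
$V\in W^{1,\infty}$, and $\alpha=-\im V$ tends to $1$ at infinity. So these
coefficients satisfy Hypothesis~\ref{HE}. Yet $e^t\varphi$ solves
$iu_t+\Delta u=Vu$.
\end{remark}

\begin{proposition}\label{glob}
Every solution starting in $X$ is defined for all $t\ge0$. For each bounded
$D\subset X$ there is $C_D$ such that
\[
 |u|_{\cS^s([t,t+1])}\le C_D\qquad\text{whenever }u(0)\in D\text{ and }t\ge0 .
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{diss}, $|u(t)|_{H^s}\le\rho$ on $[0,T_*)$, where $\rho$
depends only on $D$. In the focusing case we take $\rho=R$. By Lemma~\ref{local}
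it suffices to find $\tau\in(0,1]$ and a bound for $|u|_{L^p_J}$, both depending
only on $\rho$, valid for all $J=[t_0,t_1]\subset[0,T_*)$ with $|J|\le\tau$.

Let $s=0$. Put $K=K(\rho)$, and let $U$ solve \eqref{cons} with $U(t_0)=u(t_0)$.
The difference $w=u-U$ satisfies
\[
 iw_t+\Delta w=\mu\Gamma[u,U]w+Vu+f,\qquad w(t_0)=0 .
\]
Suppose that $|u|_{L^p_J}\le K+2$. Then Lemma~\ref{lin} gives
\[
 |w|_{L^p_J}\le C(K)\,\tau\,\bigl(|V|_{L^\infty}\rho+|f|_{L^2}\bigr)\le1
\]
for small $\tau$, and hence $|u|_{L^p_J}\le K+1$. The norm $|u|_{L^p_J}$ is
continuous in $t_1$ and vanishes for $t_1=t_0$. So the bound $K+1$ holds for all
$J$ with $|J|\le\tau$.

Let $s=1$. Put $K=K(\rho+|\psi|_{H^1})$ and $v=u-\psi$. By \eqref{eqv},
$iv_t+\Delta v=F(v)+g$ with
\[
 g=\bigl(F(v+\psi)-F(v)\bigr)+\bigl(Vv+(V-1)\psi\bigr).
\]
Suppose that $|v|_{L^p_J}\le K+2$. Then $|v|_{\cS^1(J)}\le C(\rho)$ by
Lemma~\ref{local}. By \eqref{Fprime},
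\[
 |\nabla(F(v+\psi)-F(v))|\le C|u|^\sigma|\nabla\psi|
 +C(|v|+|\psi|)^{\sigma-\kappa}|\psi|^\kappa|\nabla v| .
\]
Consequently
\[
 |\nabla g|_{\cN(J)}\le C(\rho)\bigl(|\nabla\psi|_{L^q_J}+|\psi|^\kappa_{L^p_J}+\tau\bigr),
\]
which tends to zero with $\tau$. For small $\tau$, Theorems~\ref{black}
and~\ref{stab} give $|v|_{L^p_J}\le K+1$. We conclude by continuity in $t_1$ as
before.
\end{proof}

From now on we write $S(t)u(0)=u(t)$.

\section{Energy identities and the existence of attractors}\label{exist}

In the next two lemmas $u_n$ and $u$ are solutions in $X$ such that
$u_n(0)\rightharpoonup u(0)$ weakly in $H^s$, and $I=[0,T]$ with $T>0$ arbitrary.
Note that $X$ is weakly closed in $H^s$.

\begin{lemma}\label{weak}
We have $u_n(t)\rightharpoonup u(t)$ in $H^s$ for every $t\ge0$, and $u_n\to u$ in
$L^2(I\times B_R)$ for every $R$. If $s=1$, then also $e(u_n)\to e(u)$ in
$L^1(I\times B_R)$.
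\end{lemma}

\begin{proof}
By Proposition~\ref{glob} and \eqref{nonl}, $(u_n)$ is bounded in $\cS^s(I)$ and
$(F(u_n))$ is bounded in $L^{q'}(I,W^{s,q'})$. By Lemma~\ref{comp}, a subsequence
converges a.e., and in each $L^2(I\times B_R)$, to some
$\tilde u\in L^\infty(I,H^s)\cap L^q(I,W^{s,q})$. Along this subsequence
$F(u_n)\rightharpoonup F(\tilde u)$ in $L^{q'}_I$ and
$Vu_n\rightharpoonup V\tilde u$ in $L^2_I$.

For fixed $t$, the Duhamel integral is a bounded linear map from each of these
two spaces to $L^2$. We can therefore pass to the weak limit in Duhamel's formula
for every $t$. Thus $\tilde u$ has a representative which satisfies this formula
with datum $u(0)$, and $u_n(t)\rightharpoonup\tilde u(t)$. By \eqref{str},
\eqref{eqv} and \eqref{nonl}, $\tilde u\in\cS^s(I)$. Uniqueness gives
$\tilde u=u$, so the whole sequence converges.

Let $s=1$. Differentiating \eqref{eqv} in $x$ shows that Lemma~\ref{comp} applies
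to $\nabla(u_n-\psi)$. Hence $\nabla u_n\to\nabla u$ in $L^2(I\times B_R)$. Since
$(u_n)$ is bounded in $L^p_I$ and $2<\sigma+2<p$, we also have $u_n\to u$ in
$L^{\sigma+2}(I\times B_R)$.
\end{proof}

The mass and the energy lost in a weak limit decay exponentially in time.

\begin{lemma}\label{defect}
For all $t\ge0$,
\begin{equation}\label{def0}
 \limsup_n\bigl(|u_n(t)|_{L^2}^2-|u(t)|_{L^2}^2\bigr)
 \le e^{-2\alpha_0t}\limsup_n\bigl(|u_n(0)|_{L^2}^2-|u(0)|_{L^2}^2\bigr).
\end{equation}
If $s=1$ and, in addition, $u_n(0)\to u(0)$ in $L^2$, then
\begin{equation}\label{def1}
 \limsup_n\bigl(H(u_n(t))-H(u(t))\bigr)
 \le e^{-2\alpha_0t}\limsup_n\bigl(H(u_n(0))-H(u(0))\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $\alpha-\alpha_0=\alpha_+-\alpha_-$, where $\alpha_\pm\ge0$ are bounded and
$\alpha_-$ vanishes outside $B_{R_0}$. By \eqref{mass},
\[
 \bigl(e^{2\alpha_0t}|u|^2_{L^2}\bigr)'=2e^{2\alpha_0t}
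 \Bigl(-\int\alpha_+|u|^2\D x+\int\alpha_-|u|^2\D x+\im\int f\bar u\D x\Bigr).
\]
The same holds for $u_n$. Integrate both identities over $[0,t]$ and subtract. By
Lemma~\ref{weak}, the terms containing $\alpha_-$ and $f$ converge. The integral
of $\alpha_+|u|^2$ is weakly lower semicontinuous and enters with a minus sign.
This proves \eqref{def0}.

For $s=1$, identity \eqref{en} gives
\begin{align*}
 e^{-2\alpha_0t}\bigl(e^{2\alpha_0t}H(u)\bigr)'
 ={}&-\int\Bigl(\alpha_+e(u)+\frac{\alpha_0\sigma}{\sigma+2}|u|^{\sigma+2}\Bigr)\D x
 +\int\alpha_-e(u)\D x\\
 &+\la\nabla u,-iu\nabla V\ra+\la f,(2\alpha_0-iV)u\ra .
\end{align*}
The first integral is weakly lower semicontinuous on $H^1$. After integration in
time, the second converges by Lemma~\ref{weak}. Lemma~\ref{lin} and the additional
assumption give $u_n\to u$ in $C(I,L^2)$, so the last two terms converge
boundedly at every time. Fatou's lemma now yields \eqref{def1}.
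\end{proof}

We will use the following fact. Suppose that $z_n\rightharpoonup z$ in $H^1$,
$z_n\to z$ in $L^2$ and $\limsup_nH(z_n)\le H(z)$. Then
\begin{equation}\label{kk}
 z_n\to z\quad\text{in }H^1 .
\end{equation}
Indeed, weak lower semicontinuity of the $L^{\sigma+2}$ norm gives
$\limsup_n|\nabla z_n|_{L^2}\le|\nabla z|_{L^2}$.

\begin{corollary}\label{cont}
For every $I=[0,T]$, the map $u(0)\mapsto u$ is continuous from $X$ to
$C(I,H^s)\cap L^p_I$. In particular, $S$ is a global semiflow on $X$.
\end{corollary}

\begin{proof}
Let $u_n(0)\to u(0)$ in $X$. By Lemma~\ref{lin}, $u_n\to u$ in $\cS^0(I)$. This
settles the case $s=0$.

Let $s=1$, and let $t_n\to t$ in $I$. Then $u_n(t_n)\to u(t)$ in $L^2$, and hence
weakly in $H^1$. By \eqref{en}, the functions $H(u_n(\cdot))$ are uniformly
Lipschitz. So \eqref{def1} gives $\limsup_nH(u_n(t_n))\le H(u(t))$, and
$u_n(t_n)\to u(t)$ in $H^1$ by \eqref{kk}. Thus $u_n\to u$ in $C(I,H^1)$.
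Convergence in $L^p_I$ follows from \eqref{sob} and Proposition~\ref{glob}.
\end{proof}

Here is the first of our two main results.

\begin{theorem}\label{main1}
Assume Hypothesis~\ref{HM} or Hypothesis~\ref{HE}. Then \eqref{nls} generates a
global semiflow on $X$, and this semiflow has a global attractor $\A$.
\end{theorem}

\begin{proof}
By Propositions~\ref{crit} and~\ref{diss} and Corollary~\ref{cont}, only
asymptotic compactness remains to be shown. Let $(z_n)$ be bounded in $X$ and let
$t_n\to\infty$. The orbits of the $z_n$ lie in one bounded set. After passing to a
diagonal subsequence,
\[
 S(t_n-k)z_n\rightharpoonup y_k\in X\qquad\text{for }k=0,1,2,\dots,
\]
and $(y_k)$ is bounded. By Lemma~\ref{weak}, $S(l-k)y_l=y_k$ for $l\ge k$.

Apply \eqref{def0} to the data $S(t_n-l)z_n$ at time $l-k$. This gives
\[
 \limsup_n|S(t_n-k)z_n|^2_{L^2}\le|y_k|^2_{L^2}+Ce^{-2\alpha_0(l-k)},
\]
with $C$ independent of $k$ and $l$. Letting $l\to\infty$, we see that
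$S(t_n-k)z_n\to y_k$ in $L^2$ for every $k$. This proves the claim for $s=0$.

For $s=1$ we may now apply \eqref{def1} to the data $S(t_n-k)z_n$ at time $k$. We
obtain
\[
 \limsup_nH(S(t_n)z_n)\le H(y_0)+Ce^{-2\alpha_0k}.
\]
Let $k\to\infty$. By \eqref{kk}, $S(t_n)z_n\to y_0$ in $H^1$.
\end{proof}

\section{Regularity and dimension of the attractor}\label{reg}

Let $\mathcal K$ be the set of full solutions with values in $\A$. It is invariant
under translations in time. By Proposition~\ref{glob}, its elements are uniformly
bounded in $\cS^s$ on intervals of length one. In this section $I=[0,1]$, and
constants may depend on $\A$.

\begin{lemma}\label{squeeze}
There are $\theta\in(0,1)$, $C_*>0$ and
$\varphi_1,\dots,\varphi_d\in C_c^\infty((0,1)\times\R^N)$ with the following
property. Put
\[
 \ell(w)=\Bigl(\int_0^1\la w,\varphi_j\ra\D t\Bigr)_{j=1}^d\in\R^d .
\]
If $u_1,u_2\in\mathcal K$, $g\in L^{q'}_I$, and $w\in\cS^0(I)$ solves
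\[
 iw_t+\Delta w=Vw+\mu\Gamma[u_1,u_2]w+g,
\]
then
\begin{equation}\label{sq}
 |w(1)|_{L^2}\le\theta|w(0)|_{L^2}+C_*\bigl(|\ell(w)|+|g|_{L^{q'}_I}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may assume $|w(0)|_{L^2}+|g|_{L^{q'}_I}=1$. Then
$|w|_{\cS^0(I)}\le C$ by Lemma~\ref{lin}. From \eqref{massid} we get
\[
 |w(1)|_{L^2}^2\le e^{-2\alpha_0}|w(0)|^2_{L^2}
 +\int_0^1\!\!\int b|w|^2\D x\D t+C|g|_{L^{q'}_I},
\]
where $b=2\alpha_-+C(|u_1|^\sigma+|u_2|^\sigma)$, with $\alpha_-$ as in the proof
of Lemma~\ref{defect}.

The set $\A$ is compact. By Corollary~\ref{cont}, the functions $b$ therefore
range over a compact subset of $L^m_I$. Given $\eta>0$, there is thus $R\ge1$ such
that, for all these $b$,
\[
 \bigl|b-\min(b,R)1_{B_R}\bigr|_{L^m_I}\le\eta .
\]
Since $1/m+2/q=1$, it follows that
\[
 \int_0^1\!\!\int b|w|^2\D x\D t\le C\eta+R\,|w|^2_{L^2(I\times B_R)} .
\]

By Lemma~\ref{comp}, the normalized functions $w$ form a relatively compact subset
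of the real Hilbert space $L^2(I\times B_R)$. Choose an orthonormal family
$\varphi_1,\dots,\varphi_d$ in $C_c^\infty((0,1)\times B_R)$ whose span is within
distance $(\eta/R)^{1/2}$ of each of them. Then
$R|w|^2_{L^2(I\times B_R)}\le R|\ell(w)|^2+\eta$. Using also
$|g|_{L^{q'}_I}\le\eta+\eta^{-1}|g|^2_{L^{q'}_I}$, we obtain
\[
 |w(1)|_{L^2}\le e^{-\alpha_0}|w(0)|_{L^2}+C\eta^{1/2}+R^{1/2}|\ell(w)|
 +C\eta^{-1/2}|g|_{L^{q'}_I},
\]
with $C$ independent of $\eta$. Fix $\eta$ so that
$\theta=e^{-\alpha_0}+C\eta^{1/2}<1$. In view of the normalization, \eqref{sq}
follows.
\end{proof}

For $0<h\le1$ write $\delta_hz=(z(\cdot+h)-z)/h$ for the difference quotient in
time. Moving it onto the functions $\varphi_j$ gives
\begin{equation}\label{ell}
 |\ell(\delta_hz)|\le C\sup_{0\le t\le2}|z(t)|_{L^2},
\end{equation}
with $C$ independent of $h$.

\begin{proposition}\label{H2}
There is $C$ such that $|\delta_hu(t)|_{L^2}+|u(t)|_{H^2}\le C$ for all
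$u\in\mathcal K$, $t\in\R$ and $0<h\le1$.
\end{proposition}

\begin{proof}
The function $w=\delta_hu$ solves
\begin{equation}\label{dq}
 iw_t+\Delta w=Vw+\mu\Gamma[u(\cdot+h),u]\,w .
\end{equation}
The number $M_h=\sup_{t\in\R}|w(t)|_{L^2}$ is finite because $\A$ is bounded.
Applying \eqref{sq} and \eqref{ell} to all time translates of $u$ gives
$M_h\le\theta M_h+C$. Hence $M_h\le C/(1-\theta)$.

So $u$ is Lipschitz with values in $L^2$. For a.e.\ $t$, the function $z=u(t)$
lies in $H^s\cap L^{\sigma+2}$ and satisfies
\begin{equation}\label{ellip}
 -\Delta z+\mu F(z)=g_0,\qquad |g_0|_{L^2}\le C,
\end{equation}
where $g_0=iu_t(t)-Vz-f$. Since $H^1\subset L^{\sigma+2}$, we have
$F(z)\in H^{-1}$. Therefore $z\in H^1$.

We claim that $|z|_{H^1}\le C$. Only $s=0$ needs an argument. As $\A$ is compact
in $L^2$, for each $\eta>0$ there is a frequency above which every element of $\A$
has $L^2$ norm at most $\eta$. Split $z$ at this frequency. Use Bernstein's
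inequality for the low part, and for the high part use the Gagliardo--Nirenberg
inequality
\begin{equation}\label{gn}
 |y|_{L^q}^q\le C|y|_{L^2}^{4/N}|\nabla y|_{L^2}^2 .
\end{equation}
This gives $|z|_{L^q}^q\le C_\eta+C\eta^{4/N}|\nabla z|_{L^2}^2$. Testing
\eqref{ellip} with $z$ and choosing $\eta$ small proves the claim.

Now let $D$ be a difference quotient in one of the space variables. Testing
\eqref{ellip} with $D^*Dz$ gives
\[
 |\nabla Dz|^2_{L^2}+\mu\la DF(z),Dz\ra\le C|\nabla Dz|_{L^2}.
\]
If $\mu=1$, the second term is nonnegative, since $F$ is the gradient of a convex
function. If $\mu=-1$, then $s=0$, and by \eqref{gn} and the claim,
\[
 |\la DF(z),Dz\ra|\le C|z|^\sigma_{L^q}|Dz|^2_{L^q}
 \le C|\nabla Dz|_{L^2}^{2N/(N+2)} .
\]
The last exponent is less than $2$. In both cases $|\nabla Dz|_{L^2}\le C$, so
$|u(t)|_{H^2}\le C$ for a.e.\ $t$. Continuity of $u$ in $L^2$ extends this bound
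to all $t$.
\end{proof}

We come to the second main result.

\begin{theorem}\label{main2}
Assume Hypothesis~\ref{HM} or Hypothesis~\ref{HE}. Then the global attractor $\A$
is a compact subset of $H^2(\R^N)$, and its fractal dimension in $H^2(\R^N)$ is
finite.
\end{theorem}

\begin{proof}
We first construct coverings in $L^2$. For $z\in\A$ put
$\lambda(z)=\ell(S(\cdot)z)$. By Lemma~\ref{lin}, the map $\lambda:\A\to\R^d$ is
Lipschitz for the $L^2$ norm. By \eqref{sq},
\[
 |S(1)z_1-S(1)z_2|_{L^2}\le\theta|z_1-z_2|_{L^2}+C_*|\lambda(z_1)-\lambda(z_2)| .
\]
There is an integer $n_0$, independent of $r$, such that every subset of $\A$ of
$L^2$-diameter at most $r$ splits into at most $n_0$ pieces on each of which
$\lambda$ varies by at most $(1-\theta)r/(2C_*)$. The images of the pieces under
$S(1)$ have diameter at most $\theta_1r$, where $\theta_1=(1+\theta)/2<1$. Since
$S(1)\A=\A$, induction shows that for every $k$,
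\begin{equation}\label{cover}
 \A\text{ is a union of at most $n_0^k$ sets of $L^2$-diameter at most }C\theta_1^k .
\end{equation}

Next we compare two solutions in $H^2$. Let $u_1,u_2\in\mathcal K$, let $k\ge1$ be
an integer, and set
\[
 \omega=\sup_{0\le t\le k+1}|u_1(t)-u_2(t)|_{L^2}.
\]
Then $\omega\le C$. By Lemma~\ref{lin}, also
$\omega\le C_3^k|u_1(0)-u_2(0)|_{L^2}$ for some constant $C_3\ge1$.

If $N\ge5$, both $p$ and $2\sigma+2$ are at most $2(N+2)/(N-2)<2N/(N-4)$. So in
every dimension $H^r\subset L^p\cap L^{2\sigma+2}$ for some $r<2$. Put
$\Gamma_j=\Gamma[u_j(\cdot+h),u_j]$ for $0<h\le1$. By Proposition~\ref{H2},
interpolation and \eqref{Fprime}, there is $\gamma\in(0,1]$ such that
\begin{equation}\label{hold}
 |F(u_1(t))-F(u_2(t))|_{L^2}+|\Gamma_1(t)-\Gamma_2(t)|_{L^m}\le C\omega^\gamma,
 \qquad 0\le t\le k .
\end{equation}
The function $w=\delta_h(u_1-u_2)$ solves
\[
 iw_t+\Delta w=Vw+\mu\Gamma_1w+g,\qquad g=\mu(\Gamma_1-\Gamma_2)\delta_hu_2 .
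\]
By \eqref{dq}, Lemma~\ref{lin} and Proposition~\ref{H2}, the function
$\delta_hu_2$ is bounded in $\cS^0$ on unit intervals, uniformly in $h$. Hence
$|g|_{L^{q'}_{[j,j+1]}}\le C\omega^\gamma$ for $0\le j<k$. Now \eqref{sq} and
\eqref{ell} give
\[
 |w(j+1)|_{L^2}\le\theta|w(j)|_{L^2}+C\omega^\gamma,\qquad j=0,\dots,k-1 .
\]
As $|w(0)|_{L^2}\le C$, we conclude that $|w(k)|_{L^2}\le C\theta^k+C\omega^\gamma$,
with $C$ independent of $h$ and $k$.

Each $u\in\mathcal K$ is bounded in $H^2$ and continuous in $L^2$. By \eqref{eq}
and the imbedding above, $u_t$ is weakly continuous in $L^2$. So
$\delta_hu(k)\rightharpoonup u_t(k)$ as $h\to0$, and the bound for $w(k)$ passes to
$\partial_t(u_1-u_2)(k)$. Equation \eqref{eq} and \eqref{hold} give the same bound
for $\Delta(u_1-u_2)(k)$. We have proved
\begin{equation}\label{H2diff}
 |S(k)z_1-S(k)z_2|_{H^2}\le C\theta^k+C\bigl(C_3^k|z_1-z_2|_{L^2}\bigr)^\gamma,
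 \qquad z_1,z_2\in\A .
\end{equation}

Finally, fix an integer $M$ with $(C_3\theta_1^M)^\gamma\le\theta$. Use
\eqref{cover} with $Mk$ in place of $k$, and apply $S(k)$ to the resulting sets. By
\eqref{H2diff}, the set $\A=S(k)\A$ is covered by at most $n_0^{Mk}$ sets of
$H^2$-diameter at most $C\theta^k$. Thus $\A$ is totally bounded in $H^2$, and its
fractal dimension there is at most $M\log n_0/\log(1/\theta)$. Being closed in
$H^s$, it is closed in $H^2$, and hence compact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} N. Akroune, \emph{Regularity of the attractor for a weakly damped
nonlinear Schr\"odinger equation on $\R$}, Appl. Math. Lett. \textbf{12} (1999),
45--48.

\bibitem{Ba} J. M. Ball, \emph{Global attractors for damped semilinear wave
equations}, Discrete Contin. Dyn. Syst. \textbf{10} (2004), 31--52.

\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant
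Lecture Notes 10, Amer. Math. Soc., Providence, 2003.

\bibitem{CL} I. Chueshov and I. Lasiecka, \emph{Long-time behavior of second order
evolution equations with nonlinear damping}, Mem. Amer. Math. Soc. \textbf{195}
(2008), no.~912.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao,
\emph{Global well-posedness and scattering for the energy-critical nonlinear
Schr\"odinger equation in $\R^3$}, Ann. of Math. \textbf{167} (2008), 767--865.

\bibitem{CS} P. Constantin and J.-C. Saut, \emph{Local smoothing properties of
dispersive equations}, J. Amer. Math. Soc. \textbf{1} (1988), 413--439.

\bibitem{Da} M. Darwich, \emph{Blowup for the damped $L^2$-critical nonlinear
Schr\"odinger equation}, Adv. Differential Equations \textbf{17} (2012), 337--367.

\bibitem{D1} B. Dodson, \emph{Global well-posedness and scattering for the
defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$},
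J. Amer. Math. Soc. \textbf{25} (2012), 429--463.

\bibitem{D2} B. Dodson, \emph{Global well-posedness and scattering for the mass
critical nonlinear Schr\"odinger equation with mass below the mass of the ground
state}, Adv. Math. \textbf{285} (2015), 1589--1618.

\bibitem{D3} B. Dodson, \emph{Global well-posedness and scattering for the
defocusing, $L^2$ critical, nonlinear Schr\"odinger equation when $d=1$},
Amer. J. Math. \textbf{138} (2016), 531--569.

\bibitem{D4} B. Dodson, \emph{Global well-posedness and scattering for the
defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=2$},
Duke Math. J. \textbf{165} (2016), 3435--3516.

\bibitem{Gh} J.-M. Ghidaglia, \emph{Finite dimensional behavior for weakly damped
driven Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{5} (1988), 365--405.

\bibitem{Go} O. Goubet, \emph{Regularity of the attractor for a weakly damped
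nonlinear Schr\"odinger equation in $\R^2$}, Adv. Differential Equations
\textbf{3} (1998), 337--360.

\bibitem{GM} O. Goubet and L. Molinet, \emph{Global attractor for weakly damped
nonlinear Schr\"odinger equations in $L^2(\R)$}, Nonlinear Anal. \textbf{71}
(2009), 317--320.

\bibitem{Ha} J. K. Hale, \emph{Asymptotic Behavior of Dissipative Systems},
Amer. Math. Soc., Providence, 1988.

\bibitem{KV} R. Killip and M. Visan, \emph{Nonlinear Schr\"odinger equations at
critical regularity}, Evolution Equations, Clay Math. Proc. 17, Amer. Math. Soc.,
Providence, 2013, pp.~325--437.

\bibitem{LS1} D. Lafontaine and B. Shakarov, \emph{Scattering for defocusing cubic
NLS under locally damped strong trapping}, arXiv:2502.06306.

\bibitem{LS2} D. Lafontaine and B. Shakarov, \emph{Scattering for defocusing NLS
with inhomogeneous nonlinear damping and nonlinear trapping potential},
arXiv:2603.11765.

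\bibitem{La} P. Lauren\c cot, \emph{Long-time behaviour for weakly damped driven
nonlinear Schr\"odinger equations in $\R^N$, $N\le3$}, NoDEA \textbf{2} (1995),
357--369.

\bibitem{MRW} I. Moise, R. Rosa and X. Wang, \emph{Attractors for non-compact
semigroups via energy equations}, Nonlinearity \textbf{11} (1998), 1369--1393.

\bibitem{Mo} L. Molinet, \emph{Global attractor and asymptotic smoothing effects
for the weakly damped cubic Schr\"odinger equation in $L^2(\mathbb T)$},
Dyn. Partial Differ. Equ. \textbf{6} (2009), 15--34.

\bibitem{Oz} T. Ozawa, \emph{Remarks on proofs of conservation laws for nonlinear
Schr\"odinger equations}, Calc. Var. Partial Differential Equations \textbf{25}
(2006), 403--408.

\bibitem{PR} M. Prizzi and K. P. Rybakowski, \emph{Attractors for damped hyperbolic
equations on arbitrary unbounded domains}, arXiv preprint, 2006.

\bibitem{RV} E. Ryckman and M. Visan, \emph{Global well-posedness and scattering
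for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$},
Amer. J. Math. \textbf{129} (2007), 1--60.

\bibitem{Ta} T. Tao, \emph{A global compact attractor for high-dimensional
defocusing non-linear Schr\"odinger equations with potential},
Dyn. Partial Differ. Equ. \textbf{5} (2008), 101--116.

\bibitem{TV} T. Tao and M. Visan, \emph{Stability of energy-critical nonlinear
Schr\"odinger equations in high dimensions}, Electron. J. Differential Equations
(2005), no.~118.

\bibitem{TVZ} T. Tao, M. Visan and X. Zhang, \emph{The nonlinear Schr\"odinger
equation with combined power-type nonlinearities}, Comm. Partial Differential
Equations \textbf{32} (2007), 1281--1343.

\bibitem{Vi} M. Visan, \emph{The defocusing energy-critical nonlinear
Schr\"odinger equation in higher dimensions}, Duke Math. J. \textbf{138} (2007),
281--374.

\bibitem{Wa} X. Wang, \emph{An energy equation for the weakly damped driven
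nonlinear Schr\"odinger equations and its application to their attractors},
Physica D \textbf{88} (1995), 167--175.

\end{thebibliography}
\end{document}
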